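\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\brac}[1]{\left( #1 \right)}

\begin{document}

\title{An elementary proof of the sharp Gaussian Poincar\'e-type inequality on the boundary of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sharp Poincar\'e-type inequality of Kolesnikov and Milman for the Gaussian measure on the boundary of a convex set is given a short self-contained proof. Ehrhard's inequality is not assumed. We obtain the concavity it provides from a change of variables on the real line, found by comparing a planar convex set with a rotating half-plane of the same measure. No symmetrization, heat flow or compactness of families of sets is involved. The proof covers unbounded sets and degenerate second fundamental forms.
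\end{abstract}

\section{Introduction}

Let $\gamma = \Psi\, dx$ be the standard Gaussian measure on $\Real^n$. Write $\varphi$ and $\Phi$ for its one-dimensional density and distribution function, and set $I_\gamma := \varphi \circ \Phi^{-1}$. Throughout, $K \subsetneq \Real^n$ is a closed convex set with non-empty interior and $C^2$ boundary, not necessarily bounded. We denote by $\nu$ its outer unit normal, by $\II = D\nu \geq 0$ its second fundamental form and by $\sigma$ the surface measure on $\partial K$, and we put:
\[
\gamma_{\partial K} := \Psi \sigma ~,~ H_\gamma(z) := \mathrm{tr}\, \II_z - \scalar{z,\nu(z)} .
\]
For a function $f$ on $\partial K$, $\nabla f$ is its gradient along $\partial K$. To allow for degenerate $\II$, we use the customary interpretation:
\[
\scalar{\II^{-1} \nabla f, \nabla f} := \sup_{Y \in T_z \partial K} \big( 2 \scalar{\nabla f, Y} - \scalar{\II\, Y, Y} \big) \in [0,\infty] .
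\]

The purpose of this note is to give a simpler proof of the main result of \cite{KM}:

\begin{thm}[Kolesnikov--Milman] \label{thm:main}
Let $f \in C^1(\partial K)$ be $\gamma_{\partial K}$-integrable, and assume that the first integral below is defined. Then:
\begin{equation} \label{eq:main}
\int_{\partial K} H_\gamma f^2 d\gamma_{\partial K} - (\log I_\gamma)'(\gamma(K)) \brac{\int_{\partial K} f \, d\gamma_{\partial K}}^2 \leq \int_{\partial K} \scalar{\II^{-1} \nabla f, \nabla f} d\gamma_{\partial K} .
\end{equation}
\end{thm}

Equality holds when $K$ is a half-space and $f$ is constant. In \cite{KM}, (\ref{eq:main}) is obtained by differentiating Ehrhard's inequality twice, and is shown to be equivalent to that inequality for convex sets. The difficulty of the theorem thus lies in Ehrhard's inequality, and this is where our proof departs from earlier ones. Its model is a classical argument for the Lebesgue measure.

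\subsection{Brunn--Minkowski inequality}

Kneser and S\"uss proved the Brunn--Minkowski inequality for convex bodies by induction on the dimension (see \cite[Section 7.1]{Schneider}). One cuts the two bodies by parallel hyperplanes, at positions $x_0(\theta)$ and $x_1(\theta)$ which leave the same fraction $\theta$ of each volume on the left, and cuts their Minkowski average at the average position. A numerical inequality for the speeds $x_i'(\theta)$, integrated in $\theta$, completes the induction step.

\subsection{Ehrhard inequality}

We will see that the same scheme works for the Gaussian measure once the cuts are matched by a different rule. It yields the following known form of Ehrhard's inequality \cite{Ehrhard}, in which $\Phi(-\infty) = 0$ and $\Phi^{-1}(0) = -\infty$.

\begin{thm} \label{thm:marginal}
Let $g : \Real^k \times \Real^n \to [-\infty,\infty)$ be concave and equal to $-\infty$ outside a bounded set. Then the following function is concave on $\Real^k$:
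\[
s \mapsto \Phi^{-1} \brac{\int_{\Real^n} \Phi(g(s,x)) \, d\gamma(x)} .
\]
\end{thm}

By Fubini's theorem only $n=1$ matters, and the integral is then the Gaussian measure of the planar convex set lying under the graph of $g(s,\cdot)$. Our rule is as follows. Take the half-plane of the same measure whose normal makes an angle $\theta$ with the vertical, and make a vertical cut at the place where the set and the half-plane have \emph{equal mass to the left}. Convexity makes this place unique, and as $\theta$ varies it moves with an explicit speed. That speed is a convex function of the heights of the two boundaries at the cut, and the theorem follows by integration.

\subsection{Comparison with Previous Results}

The proof in \cite{KM} has three inputs: Ehrhard's inequality, the second-variation formula for perturbed support functions from \cite{Colesanti,KM2}, and an approximation of $K$ by compact $C^3$ bodies of positive curvature.

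The proofs of the first input that we know fall into two families. Ehrhard \cite{Ehrhard} treats intervals by hand and then passes to the limit in a sequence of symmetrizations. Huang, Tang and Wang \cite{HTW} recently replaced this limit by an extremal problem over a compact family of triples of convex sets; see also \cite{BMZ}. Borell \cite{Borell} smooths the sets, runs the heat flow, and applies a parabolic maximum principle to a nonlinear equation. His method was streamlined by Barthe and Huet \cite{BartheHuet}, and has interpolation and stochastic counterparts \cite{NeemanPaouris,vanHandel}. This second family also handles non-convex sets, which Theorem \ref{thm:main} does not require. In the proof below the sets are never deformed and no extremizer is sought. Section \ref{sec:3} uses only the implicit function theorem, substitution in one-dimensional integrals, and the Cauchy--Schwarz and Jensen inequalities.

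In place of the other two inputs, we perturb the distance function of $K$. The second variation is then a Taylor expansion along the normals, and $C^2$ regularity of $\partial K$ suffices.

Several ideas are borrowed. Differentiating a concavity property to get a boundary inequality is due to Colesanti \cite{Colesanti}, and to \cite{KM} in the Gaussian case; our way of doing so is close to that of Bobkov and Ledoux \cite{BobkovLedoux}. The reduction of the functional Ehrhard inequality to one variable is well known \cite{Latala}. Identity (\ref{eq:plackett}) is Plackett's \cite{Plackett}, and Lemma \ref{lem:speed} follows Busemann \cite{Busemann} and Ball \cite{Ball}. Truncated half-planes were used by Barthe and Ivanisvili \cite{BartheIvanisvili} to prove Bobkov's isoperimetric inequality. To our knowledge, the matching rule above and the resulting proof of Theorem \ref{thm:marginal} are new.

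\section{Proof of Theorem \ref{thm:main}} \label{sec:2}

Here we deduce Theorem \ref{thm:main} from Theorem \ref{thm:marginal}, which is proved independently in Section \ref{sec:3}. We abbreviate $q := \scalar{\II^{-1} \nabla f, \nabla f}$, and may assume that $q$ is $\gamma_{\partial K}$-integrable.

\medskip
\noindent\textbf{Step 1: a cut-off.}
Let $b(x) := R - |x|^2$, with $R$ so large that the ball $D := \{b > 0\}$ meets $\partial K$. Set $\chi := \Phi(\log b)$ on $D$, $\chi := 0$ elsewhere, and $\mu := \chi \gamma$. Since $|\nabla \chi| = 2|x| \varphi(\log b)/b$ on $D$, the function $\chi$ is $C^1$ on $\Real^n$ and $|\nabla \chi| \leq 2|x|$.

If $A,B \subset D$ are Borel sets and $M$ is a convex set containing $(A+B)/2$, then:
\begin{equation} \label{eq:midpoint}
\Phi^{-1}(\mu(A)) + \Phi^{-1}(\mu(B)) \leq 2 \Phi^{-1}(\mu(M)) .
\end{equation}
Indeed, apply Theorem \ref{thm:marginal} to the function $g(s,x)$ which equals $\log b(x)$ on the convex hull of $(\{1\} \times A) \cup (\{-1\} \times B)$ and $-\infty$ elsewhere. The sections of this hull at $s = \pm 1$ contain $A$ and $B$, and its section at $s=0$ lies in $M$.

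\medskip
\noindent\textbf{Step 2: the perturbation.}
The signed distance $d(x) = \sup_{z \in \partial K} \scalar{x-z,\nu(z)}$ is convex. We recall its standard local description (e.g. \cite[Section 14.6]{GT}). Let $\Sigma := \{ z \in \partial K \,;\, |z| \leq \sqrt{R}+1 \}$. For small $r_0 \in (0,1)$, the nearest-point projection $\pi$ onto $\partial K$ is $C^1$ near the compact tube:
\[
T := \{ z + r \nu(z) \,;\, z \in \Sigma ,\ |r| \leq r_0 \} ,
\]
and $\nabla d = \nu \circ \pi$ there. At $x = z + r\nu(z) \in T$ we have $\pi(x) = z$, $d(x) = r$ and $D\pi(x) w = (\Id + r \II_z)^{-1} w^\top$, where $w^\top$ is the component of $w$ tangent to $\partial K$ at $z$. The tube contains every $x \in D$ with $|d(x)| \leq r_0$.

Fix a small $\eps > 0$, with $\eps R < r_0/2$, and define:
\[
\rho := d - \eps b ~,~ q_\eps := \scalar{(\II + 2\eps \Id)^{-1} \nabla f, \nabla f} \leq q .
\]
Choose compactly supported functions $F \in C^1(\Real^n)$ and $0 \leq Q \in C(\Real^n)$ with $F = f \circ \pi$ and $Q = q_\eps \circ \pi + \eps$ on $T$, and set:
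\[
K_s := \Big\{ x \in D \,;\, \rho(x) \leq s F(x) - \frac{s^2}{2} Q(x) \Big\} .
\]
The set $K_0$ is convex. We claim that for all small $s > 0$:
\begin{equation} \label{eq:inclusion}
(K_s + K_{-s})/2 \subset K_0 .
\end{equation}
Suppose that $p \pm w \in K_{\pm s}$ while $\rho(p) > 0$. Adding the two defining inequalities:
\begin{equation} \label{eq:added}
\rho(p+w) + \rho(p-w) \leq s \big( F(p+w) - F(p-w) \big) - \frac{s^2}{2} \big( Q(p+w) + Q(p-w) \big) .
\end{equation}
The left side is at least $2\rho(p) + 2\eps |w|^2$, and the right side is at most $2 s |w| \max |\nabla F|$. Hence $|w| = O(s)$ and $\rho(p) = O(s^2)$. It follows that $r := d(p) = \rho(p) + \eps b(p)$ is positive, and that for small $s$ the segment $[p-w,p+w]$ lies in the interior of $T$. Put $Y := D\pi(p) w$, so that $w^\top = (\Id + r\II) Y$, with $\II$ and $\nabla f$ evaluated at $\pi(p)$. Since $r \geq 0$ and $\II \geq 0$:
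\[
|w| \geq |Y| ~,~ \scalar{\nabla^2 d(p) w, w} = \scalar{\II\, Y, (\Id + r \II) Y} \geq \scalar{\II\, Y, Y} .
\]
Also $\scalar{\nabla F(p), w} = \scalar{\nabla f, Y}$. Taylor expansion of (\ref{eq:added}), uniformly on $T$, now gives:
\[
\scalar{(\II + 2 \eps \Id) Y, Y} \leq 2 s \scalar{\nabla f, Y} - s^2 q_\eps - \eps s^2 + o(s^2) .
\]
But $2 s \scalar{\nabla f, Y} - s^2 q_\eps \leq \scalar{(\II + 2 \eps \Id) Y, Y}$ by Cauchy--Schwarz. This is a contradiction for small $s$, and (\ref{eq:inclusion}) follows.

\medskip
\noindent\textbf{Step 3: the second variation.}
On $T$, the density of $\mu$ with respect to $d\sigma(z) \, dr$ is $(\chi \Psi)(z + r\nu) \det(\Id + r \II)$. The quantity $\tau := \rho(z + r\nu) = r - \eps b(z + r\nu)$ is a polynomial in $r$ which reduces to $r$ when $\eps = 0$, so for small $\eps$ it may replace $r$ as a coordinate. Let $J_\eps(z,\tau)$ be the density of $\mu$ with respect to $d\sigma(z) \, d\tau$. Both $J_\eps$ and $\partial_\tau J_\eps$ are continuous in $(\eps,z,\tau)$ for $(\eps,\tau)$ near $(0,0)$, and:
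\begin{equation} \label{eq:J0}
J_0(z,0) = \chi \Psi ~,~ \partial_\tau J_0(z,0) = (\chi H_\gamma + \partial_\nu \chi) \Psi .
\end{equation}
For small $|s|$, the sets $K_s$ and $K_0$ agree outside $T$. Writing $v_\eps := \mu(K_0) \in (0,1)$, we therefore have:
\[
\mu(K_s) - v_\eps = \int_\Sigma \int_0^{s f - s^2 (q_\eps + \eps)/2} J_\eps \, d\tau \, d\sigma = s V_\eps + \frac{s^2}{2} W_\eps + o(s^2) ,
\]
where, with $J_\eps$ and $\partial_\tau J_\eps$ taken at $\tau = 0$:
\[
V_\eps := \int_\Sigma f J_\eps \, d\sigma ~,~ W_\eps := \int_\Sigma \big( f^2 \partial_\tau J_\eps - (q_\eps + \eps) J_\eps \big) d\sigma .
\]
By (\ref{eq:inclusion}), we may apply (\ref{eq:midpoint}) to $K_s$, $K_{-s}$ and $K_0$. Since $(\Phi^{-1})' = 1/I_\gamma$, the terms of order $s^2$ give:
\[
W_\eps - (\log I_\gamma)'(v_\eps) V_\eps^2 \leq 0 .
\]

\medskip
\noindent\textbf{Step 4: removing the parameters.}
Bound $q_\eps$ by $q$ and let $\eps \to 0$. Then $v_\eps \to \mu(K)$, and (\ref{eq:J0}) yields:
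\begin{equation} \label{eq:weighted}
\int_{\partial K} (\chi H_\gamma + \partial_\nu \chi) f^2 d\gamma_{\partial K} - (\log I_\gamma)'(\mu(K)) \brac{\int_{\partial K} \chi f \, d\gamma_{\partial K}}^2 \leq \int_{\partial K} q \, d\gamma_{\partial K} .
\end{equation}
As $R \to \infty$, we have $\chi \uparrow 1$ and $\nabla \chi \to 0$ pointwise. Moreover $\int |z| \, d\gamma_{\partial K} < \infty$, because by convexity the part of $\partial K$ inside a ball has no more area than the boundary of that ball. For bounded $f$, (\ref{eq:main}) thus follows from (\ref{eq:weighted}), using monotone convergence for the positive and negative parts of $H_\gamma f^2$ and dominated convergence for the other terms. For general $f$, apply this to $m \tanh(f/m)$, which does not increase $q$, and let $m \to \infty$ in the same way. \qed

\section{Rotating Half-Planes} \label{sec:3}

It remains to prove Theorem \ref{thm:marginal}. For $a \in \Real$ and $|\theta| < \pi/2$, the half-plane $\{ x \sin\theta + y \cos\theta \leq a \}$ has Gaussian measure $\Phi(a)$. Its boundary is the graph of:
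\[
\ell_\theta(a,x) := \frac{a - x \sin\theta}{\cos\theta} ,
\]
which is \emph{linear in $(a,x)$}. The mass of the half-plane to the left of $x$ is:
\[
N_\theta(a,x) := \int_{-\infty}^x \Phi(\ell_\theta(a,t)) \varphi(t) \, dt = \mathbb{P}( X \leq x ,\ X \sin\theta + Y \cos\theta \leq a ) ,
\]
where $X,Y$ are independent standard Gaussian variables. The last expression is continuous in $(\theta,a,x)$ up to $\theta = \pm\pi/2$, where:
\begin{equation} \label{eq:ends}
N_{-\pi/2}(a,x) = \big( \Phi(x) - \Phi(-a) \big)_+ ~,~ N_{\pi/2}(a,x) = \Phi(\min(x,a)) .
\end{equation}
Writing $\ell = \ell_\theta(a,x)$, we have $\partial_\theta \ell = \ell \tan\theta - x$ and $\partial_x \ell = -\tan\theta$, so that $\partial_\theta [\Phi(\ell) \varphi(x)] = \partial_x [\varphi(\ell) \varphi(x)]$. Consequently:
\begin{equation} \label{eq:plackett}
\partial_x N = \Phi(\ell) \varphi(x) ~,~ \partial_\theta N = \varphi(\ell) \varphi(x) .
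\end{equation}

Two lemmas are needed, both concerning the function:
\[
\xi(\ell,y) := \frac{\varphi(\ell)}{\Phi(y) - \Phi(\ell)} ~,~ \ell < y .
\]
The first identifies $\xi$ as the speed of the cut described in the Introduction.

\begin{lem} \label{lem:cut}
Let $g : \Real \to [-\infty,\infty)$ be concave and equal to $-\infty$ outside a bounded set, with $\int \Phi(g) \, d\gamma = \Phi(a)$ and $a \in \Real$. Then there is a bounded increasing $C^1$ function $x = x(\theta)$ on $(-\pi/2,\pi/2)$ such that:
\[
g(x) > \ell_\theta(a,x) ~,~ x' = \xi\big( \ell_\theta(a,x), g(x) \big) ,
\]
and whose limits $x^\pm$ at $\pm\pi/2$ satisfy $x^- < -a$ and $x^+ > a$.
\end{lem}

\begin{proof}
Let $m(x) := \int_{-\infty}^x \Phi(g) \, d\gamma$. For fixed $\theta$, the difference $m(x) - N_\theta(a,x)$ tends to $0$ as $x \to \pm\infty$, and is the primitive of $(\Phi(g) - \Phi(\ell_\theta)) \varphi$. This integrand is negative for large $|x|$, and by concavity of $g$ the set where it is positive is an interval. Hence the difference is negative up to the left endpoint of this interval, increases strictly on it, and is positive from its right endpoint on. So there is exactly one solution $x = x(\theta)$ of:
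\begin{equation} \label{eq:balance}
m(x) = N_\theta(a,x) ,
\end{equation}
and it lies in the interior of the interval, where $g$ is continuous and $g > \ell_\theta$. By the implicit function theorem $x(\theta)$ is $C^1$. Differentiating (\ref{eq:balance}) with the help of (\ref{eq:plackett}) gives $\Phi(g) x' = \Phi(\ell) x' + \varphi(\ell)$, which is the asserted formula.

Finally, $\Phi(g) < 1$ implies $\Phi(x) - \Phi(-a) < m(x) < \Phi(x)$ for all $x$. Letting $\theta \to \pm\pi/2$ in (\ref{eq:balance}) and comparing with (\ref{eq:ends}), we get $x^- < -a$ and $x^+ > a$.
\end{proof}

From now on fix $\lambda \in (0,1)$, and let a bar denote the corresponding average, $\bar u = \overline{u_i} := (1-\lambda) u_0 + \lambda u_1$.

\begin{lem} \label{lem:speed}
The function $\xi$ is convex on $\{ \ell < y \}$.
\end{lem}

\begin{rem}
This is an instance of the Busemann--Ball principle \cite{Busemann,Ball} that the reciprocal of the integral of a log-concave function along a ray is convex in the direction vector. We include its proof by harmonic means.
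\end{rem}

\begin{proof}
Note that $1/\xi(\ell,y) = \int_0^{y-\ell} e^{-\ell t - t^2/2} dt$. Given $\ell_i < y_i$ for $i = 0,1$, set $\xi_i := \xi(\ell_i,y_i)$, and for $u \in (0,1]$ define $r_i = r_i(u)$ by:
\[
\xi_i \int_0^{r_i} e^{-\ell_i t - t^2/2} dt = u .
\]
Then $r_i(1) = y_i - \ell_i$ and $\xi_i r_i' = e^{E_i}$, where $E_i := \ell_i r_i + r_i^2/2$. Let $r$ be the harmonic mean, $1/r := \overline{1/r_i}$, so that $r \leq \overline{r_i}$ and $r' = \overline{(r/r_i)^2 r_i'}$. By Cauchy--Schwarz, and then by Jensen's inequality with $\overline{r/r_i} = 1$:
\[
\overline{\xi_i} \; r' \geq \brac{ \overline{(r/r_i) \, e^{E_i/2}} }^2 \geq \exp\brac{ \overline{(r/r_i) E_i} } \geq \exp\brac{ \bar\ell r + r^2/2 } .
\]
Since $r(0+) = 0$ and $r(1) \leq \bar y - \bar\ell$, we conclude:
\[
\frac{\overline{\xi_i}}{\xi(\bar\ell,\bar y)} \geq \overline{\xi_i} \int_0^1 e^{-\bar\ell r - r^2/2} \, r' \, du \geq 1 . \qedhere
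\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marginal}]
The function in the conclusion again takes values in $[-\infty,\infty)$ and equals $-\infty$ outside a bounded set. By Fubini's theorem we may therefore integrate one coordinate at a time, and assume that $n = 1$.

Fix $s_0,s_1 \in \Real^k$, put $g_i := g(s_i,\cdot)$ and $h := g(\bar s,\cdot)$, and define $a_i$ by $\Phi(a_i) = \int \Phi(g_i) \, d\gamma$. We must show that $\int \Phi(h) \, d\gamma \geq \Phi(\bar a)$, and may assume that $a_0,a_1 > -\infty$. Let $x_i(\theta)$ be given by Lemma \ref{lem:cut}, and set $\ell_i := \ell_\theta(a_i,x_i)$ and $y_i := g_i(x_i)$. Linearity of $\ell_\theta$, concavity of $g$ and Lemma \ref{lem:speed} give, respectively:
\[
\bar\ell = \ell_\theta(\bar a,\bar x) ~,~ h(\bar x) \geq \bar y ~,~ \bar x' \geq \xi(\bar\ell,\bar y) > 0 .
\]
Together with (\ref{eq:plackett}), these imply:
\[
\Phi(h(\bar x)) \varphi(\bar x) \, \bar x' \geq \big( \Phi(\bar\ell) \, \bar x' + \varphi(\bar\ell) \big) \varphi(\bar x) = \frac{d}{d\theta} N_\theta(\bar a, \bar x(\theta)) .
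\]
Integrate over $\theta \in (-\pi/2,\pi/2)$. Since $\bar x^- < -\bar a$ and $\bar x^+ > \bar a$, (\ref{eq:ends}) yields:
\[
\int \Phi(h) \, d\gamma \geq N_{\pi/2}(\bar a,\bar x^+) - N_{-\pi/2}(\bar a,\bar x^-) = \Phi(\bar a) . \qedhere
\]
\end{proof}

\section{Concluding Remarks}

\subsection{Ehrhard's inequality for convex sets}

Let $A,B \subset \Real^n$ be convex sets of positive measure, and let $b$ and $D$ be as in Section \ref{sec:2}. Apply Theorem \ref{thm:marginal} to the function which equals $\log b(x)$ when $s \in [0,1]$ and $x \in ((1-s)A + sB) \cap D$, and $-\infty$ otherwise. Letting $R \to \infty$ shows that $s \mapsto \Phi^{-1}(\gamma((1-s)A + sB))$ is concave on $[0,1]$. Section \ref{sec:3} is thus also a complete proof of Ehrhard's original inequality.

\subsection{Limits of the Method}

Concavity of $g$ is what makes the cut in Lemma \ref{lem:cut} unique and monotone in $\theta$. We therefore do not recover Borell's extension \cite{Borell} to arbitrary Borel sets. Nor does the argument address the question about the Neumann-to-Dirichlet operator raised in \cite[Section 3]{KM}.

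\end{document}
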